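\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{A}

\begin{document}

\title{Superquadratic time-dependent mean-field games:\\ smooth solutions for all powers up to dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second-order time-dependent mean-field games on $\Tt^d$ with coupling $m^\alpha$ and a convex Hamiltonian that grows like $|p|^\gamma$, $\gamma>2$. For $d\le3$, we prove that a smooth solution exists for every $\alpha>0$, every $\gamma>2$ and every time horizon. For $d\ge4$, we reach, and slightly pass, the exponent $\gamma'/(d-2-\gamma')$, which so far was available only for stationary problems. The proof has two parts. The first is a scale-invariant H\"older estimate for the value function, valid for all $d$ and $\alpha$. The second is a Liouville theorem for the coupled system, obtained by comparing a solution with its translates in space and in time.
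\end{abstract}

\section{Introduction}

Mean-field games describe the equilibria of large populations of interacting rational agents. The theory originates in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}. When the cost of an agent depends on the density at its own position, a basic model is
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,Du)=\Delta u+m^\alpha\\
m_t-\div(D_pH(x,Du)\,m)=\Delta m
\end{cases}
\quad\text{in }\Tt^d\times[0,T],
\end{equation}
where $\alpha>0$ and $T>0$, together with
\begin{equation}\label{itc}
u(x,T)=u_T(x),\qquad m(x,0)=m_0(x).
\end{equation}
We consider superquadratic Hamiltonians, such as
\[
H(x,p)=a(x)(1+|p|^2)^{\gamma/2}+V(x),\qquad\gamma>2,
\]
with $a,V$ smooth and $a>0$. We write $\gamma'=\gamma/(\gamma-1)$.

Weak solutions exist in great generality \cite{CGPT,Por}. Less is known about smooth ones. For $H=|p|^2/2$ they exist for all $\alpha$, by the Hopf--Cole transformation \cite{CLLP}. Subquadratic Hamiltonians were studied in \cite{GPSsub}. The superquadratic case was first treated by Gomes, Pimentel and S\'anchez-Morgado \cite{GPS}, who obtained smooth solutions for
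\[
2<\gamma<3,\qquad \alpha<\frac{2}{d(\gamma-1)-2}.
\]
Cirant and Goffi \cite{CG} removed the restriction $\gamma<3$, with the same bound on $\alpha$. Goffi observes in \cite[Section 3.2]{Gof} that their estimates, combined with Cirant's maximal regularity theorem \cite{Cir}, give the range
\begin{equation}\label{best}
\alpha<\frac{\gamma'\,[(d+2)(\gamma-1)-2]}{(d+2-\gamma')\,[d(\gamma-1)-2]}.
\end{equation}
This is the largest range we know of; the endpoint case of maximal regularity is treated in \cite{KZ}. For every $d\ge2$, the right-hand side of \eqref{best} is smaller than $\gamma'/(d-\gamma')$. For stationary problems, smoothness is known when $\alpha(d-2-\gamma')<\gamma'$, see Goffi and Pediconi \cite{GP}, and Kong \cite{Kong} studied variational solutions in the case of equality. Whether \eqref{mfg}--\eqref{itc} has a smooth solution for every $\alpha$ is posed as an open question in \cite{CG} and \cite{Gof}.

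For superquadratic Hamiltonians, we answer this question in dimensions $d\le3$ and enlarge the range \eqref{best} in all higher dimensions.

\begin{teo}\label{main}
Suppose that A\ref{a1}--A\ref{a4} of Section \ref{sec:ma} hold, with any $\gamma>2$.
\begin{enumerate}
\item If $d\le3$, then for every $\alpha>0$ the problem \eqref{mfg}--\eqref{itc} has a unique $C^\infty$ solution $(u,m)$, and $m>0$.
\item If $d\ge4$, there is $\delta>0$, depending on $d,T,H,u_T,m_0$, such that the same conclusion holds for
\[
0<\alpha<\frac{\gamma'}{d-2-\gamma'}+\delta .
\]
\end{enumerate}
\end{teo}

For example, let $\gamma=3$. In dimensions $2$, $3$ and $4$, condition \eqref{best} reads $\alpha<9/5$, $\alpha<6/7$ and $\alpha<5/9$. Theorem \ref{main} allows every $\alpha$ in the first two cases, and $\alpha<3+\delta$ in the third. Our assumptions follow from those of \cite{GPS}, and strict convexity of $H$ is not needed. The question of large $\alpha$ in dimensions $d\ge4$ remains open. One of our estimates, Theorem \ref{holder}, holds in that case as well.

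The results quoted above for $\gamma>2$ bound $m^\alpha$ in a Lebesgue space and then treat it as a given source in the Hamilton--Jacobi equation. We rescale the two equations together and use the monotonicity of the coupling at every scale. Several of our tools come from earlier work. Blow-up of H\"older quotients was used for superquadratic Hamilton--Jacobi equations in \cite{CV,Cir}, and blow-up for mean-field games in \cite{Cirf,CT}. Applying the Lasry--Lions argument to translates of a solution is a known source of Sobolev estimates \cite{PS,GM}. Section \ref{sec:holder} uses Kruzhkov's doubling of variables \cite{Kru} and an iteration over level sets in the manner of De Giorgi. It is motivated by Lions' observation that first-order mean-field games are elliptic in space-time, see \cite{Mun}; for H\"older estimates in stationary first-order problems, see \cite{AGDU}. Section \ref{sec:liou} uses the doubling lemma of \cite{PQS} and a decomposition by regularity scale in the spirit of \cite{CN}.

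\section{Main assumptions and proof outline}\label{sec:ma}

This section lists the hypotheses, states the three main intermediate results, and derives Theorem \ref{main} from them.

\subsection{Assumptions}

\begin{Assumption}\label{a1}
$H\in C^\infty(\Tt^d\times\Rr^d)$ is convex in $p$.
\end{Assumption}

\begin{Assumption}\label{a2}
For some $\gamma>2$ and $C>0$, we have $C^{-1}|p|^\gamma-C\le H\le C(1+|p|)^\gamma$.
\end{Assumption}

\begin{Assumption}\label{a3}
The derivatives of $H$ satisfy
\[
|D_xH|\le C(1+|p|)^\gamma,\quad |D^2_{xp}H|\le C(1+|p|)^{\gamma-1},\quad |D^2_{pp}H|\le C(1+|p|)^{\gamma-2}.
\]
\end{Assumption}

\begin{Assumption}\label{a4}
$u_T,m_0\in C^\infty(\Tt^d)$, $m_0>0$ and $\int_{\Tt^d}m_0=1$.
\end{Assumption}

These follow from the hypotheses of \cite{GPS}, where $\gamma=2+\mu$. For the last bound in A\ref{a3}, take $M$ to be the identity in Assumption 9 there.

Set $\hat L=D_pH\cdot p-H$. Convexity and A\ref{a2} give $|D_pH|\le C(1+|p|)^{\gamma-1}$. They also give $\hat L\ge c|p|^\gamma-C$, because
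\[
\hat L(x,p)=\sup_{\bar p}\{D_pH(x,p)\cdot\bar p-H(x,\bar p)\}\ge c|D_pH(x,p)|^{\gamma'}-C
\]
and $|D_pH(x,p)||p|\ge H(x,p)-H(x,0)$.

We need to follow these bounds under rescaling. For $0\le\ep\le1$, let $\cH(\ep)$ be the set of functions $H$ on $\Rr^d\times\Rr^d$, convex in $p$, such that $H$ and $D_pH$ are locally Lipschitz and
\begin{gather*}
\min\{H,\hat L\}\ge C_0^{-1}|p|^\gamma-C_0\ep^\gamma,\qquad
|D_p^kH|\le C_0(\ep+|p|)^{\gamma-k}\quad(k=0,1,2),\\
|D_xD_p^kH|\le C_0\,\ep\,(1+|p|)^{\gamma-k}\quad(k=0,1).
\end{gather*}
We identify functions on $\Tt^d$ with periodic functions on $\Rr^d$, and fix $C_0$ so that the Hamiltonian in \eqref{mfg} lies in $\cH(1)$. Note that $\cH(\ep)\subset\cH(1)$. A function $H\in\cH(0)$ does not depend on $x$, and $H(0)=0$, $D_pH(0)=0$.

\subsection{Outline of the proof}

We prove a priori estimates for \eqref{mfg} under the conditions
\begin{equation}\label{itcl}
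u(\cdot,T)=u_T,\qquad m(\cdot,0)=\lambda m_0,\qquad0<\lambda\le1.
\end{equation}
Rescaling leads to the systems
\begin{equation}\label{sys}
\begin{cases}
-u_t+H(x,Du)=\nu\Delta u+m^\alpha\\
m_t-\div(bm)=\nu\Delta m,\qquad b=D_pH(x,Du),
\end{cases}
\quad\text{in }\Rr^d\times I,
\end{equation}
where $0<\nu\le1$, $H\in\cH(1)$, and $I$ is a closed interval. A solution of \eqref{sys} always has $m\ge0$, and $u,m\in W^{2,1}_q$ on bounded subsets of $\Rr^d\times I$ for all $q<\infty$. The scaling exponents are
\[
\beta=2-\gamma'=\frac{\gamma-2}{\gamma-1}\in(0,1),\qquad
\kappa=\frac{\gamma'}\alpha,\qquad \theta=\gamma'+\kappa=(1+\alpha)\kappa .
\]
For $z=(x,t)$ and $\bar z=(y,s)$, put
\[
\dist(z,\bar z)=\max\{|x-y|,|t-s|^{1/2}\},\qquad
[u]=\sup_{z\ne\bar z}\frac{|u(z)-u(\bar z)|}{\dist(z,\bar z)^\beta}.
\]
The first estimate holds in every dimension and for every exponent.

\begin{teo}\label{holder}
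Assume A\ref{a1}--A\ref{a4}, and let $J\subset(0,\infty)$ be compact. There is $K$ such that every smooth solution of \eqref{mfg}, \eqref{itcl} with $\alpha\in J$ satisfies $[u]\le K$.
\end{teo}

The seminorm $[u]$ is invariant under the scaling of the system, so this bound passes to blow-up limits. Given $K$ and $\alpha$, let $\cS$ be the set of solutions of \eqref{sys}, with $\nu=1$ and some $H\in\cH(0)$, such that:
\begin{itemize}
\item $[u]\le K$, and $Du$ and $m$ are bounded (no particular bound is prescribed);
\item either $I=\Rr$, or $I=(-\infty,t_1]$ and $u(\cdot,t_1)$ is constant.
\end{itemize}

\begin{teo}\label{liou}
Suppose that
\begin{equation}\label{cond}
d-2\le\theta,\qquad\text{that is,}\qquad\alpha(d-2-\gamma')\le\gamma'.
\end{equation}
If $(u,m)\in\cS$, then $m\equiv0$ and $u$ is constant.
\end{teo}

A blow-up argument combines these two theorems into the following bound.

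\begin{teo}\label{lip}
Assume A\ref{a1}--A\ref{a4}, and let $\alpha_0>0$ satisfy \eqref{cond}. There are $\delta,C>0$ such that every smooth solution of \eqref{mfg}, \eqref{itcl} with $|\alpha-\alpha_0|<\delta$ satisfies $\|Du\|_\infty+\|m\|_\infty\le C$.
\end{teo}

We freely use the classical theory of linear parabolic equations with bounded coefficients \cite{LSU,Lie}: maximum principles, the Harnack inequality, and local $L^\infty$, H\"older, $W^{2,1}_q$ and Schauder estimates. We write
\[
\cA\varphi=-\varphi_t-\nu\Delta\varphi+b\cdot D\varphi .
\]

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=C^1(\Tt^d\times[0,T])$. For $f\in X$, consider
\[
-u_t+H(x,Du)=\Delta u+f,\qquad u(\cdot,T)=u_T .
\]
The local solution is bounded, by comparison. For $N$ large,
\[
\cA(\pm u_{x_i}-Nu)=\pm(f_{x_i}-H_{x_i})-N(f+\hat L)\le C,
\]
so $Du$ is bounded as well, and $u$ exists on $[0,T]$. Let $m$ solve the second equation of \eqref{mfg} with $m(\cdot,0)=m_0$, and set $\mathcal Tf=m^\alpha$. For $f$ in a bounded subset of $X$, the functions $u$ and $m$ are bounded in $C^{2+\sigma,1+\sigma/2}$, $0<\sigma<1$, and $m$ is bounded away from zero. So $\mathcal T:X\to X$ is compact. By uniqueness for each of the two equations, it is continuous.

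Suppose that $f=\lambda\mathcal Tf$ with $0<\lambda\le1$. Then $(u,\lambda^{1/\alpha}m)$ solves \eqref{mfg}, \eqref{itcl} with $\lambda^{1/\alpha}$ in place of $\lambda$. Since $m>0$, repeated Schauder estimates show that it is smooth. Theorem \ref{lip} bounds $Du$ independently of $\lambda$. Here we take $\alpha_0=\alpha$ if \eqref{cond} holds, which is always the case for $d\le3$, and $\alpha_0=\gamma'/(d-2-\gamma')$ otherwise. With the drift bounded, $m$ and hence $f$ are bounded in a H\"older space. It follows that $u$, and then $m$, are bounded in $C^{2+\sigma,1+\sigma/2}$ for some $\sigma>0$, and that $m$ is bounded away from zero. Thus $f$ is bounded in $X$. Schaefer's theorem gives a fixed point of $\mathcal T$, which is the required solution.

Uniqueness is the argument of \cite{LL}. For two solutions, it gives $\iint(m-\bar m)(m^\alpha-\bar m^\alpha)\le0$. Hence $m=\bar m$, and then $u=\bar u$.
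\end{proof}

Section \ref{sec:elem} collects preliminary estimates. Theorems \ref{holder}, \ref{liou} and \ref{lip} are proved in Sections \ref{sec:holder}, \ref{sec:liou} and \ref{sec:lip}, respectively.

\section{Elementary estimates}\label{sec:elem}

For $z\in\Rr^d\times I$, let $Q_r(z)=\{\bar z\in\Rr^d\times I:\dist(z,\bar z)\le r\}$, and $Q_r=Q_r(0)$. We call the endpoints of $I$, when finite, the initial and the terminal time. In local statements, $I$ has length at least $1$. All constants in this section are uniform for $\alpha$ in compact subsets of $(0,\infty)$.

\subsection{Integral estimates}

For a solution of \eqref{sys}, and $\varphi$ compactly supported in $x$,
\begin{equation}\label{dual}
\cA u=m^\alpha+\hat L(x,Du),\qquad\frac d{dt}\int m\varphi\,dx=-\int m\,\cA\varphi\,dx .
\end{equation}
The same identities hold on the torus. We begin with a standard bound.

\begin{Lemma}[First-order estimate]\label{L1}
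Smooth solutions of \eqref{mfg}, \eqref{itcl} satisfy $\sup_t\|u(\cdot,t)\|_{L^1(\Tt^d)}\le C$.
\end{Lemma}
\begin{proof}
By comparison, $u\ge-C$. Integrating the first equation then gives $\|u(\cdot,t)\|_{L^1}\le C+\iint m^\alpha$. By \eqref{dual} with $\varphi=u$,
\[
\iint m^{1+\alpha}\le C+C\|u(\cdot,0)\|_{L^1}\le C+C\iint m^\alpha .
\]
By Young's inequality, $\iint m^\alpha$ is bounded.
\end{proof}

\begin{Lemma}[Local energy estimate]\label{energy}
Let $(u,m)$ solve \eqref{sys} with $[u]\le K$. If $Q_2(z)$ reaches the initial time, assume that $m\le1$ at that time in $Q_2(z)$. Then
\[
\int_{Q_1(z)}e\le C,\qquad\text{where}\quad e=1+m^{1+\alpha}+(1+m)|Du|^\gamma,
\]
and $C$ does not depend on $\nu$ or $z$.
\end{Lemma}
\begin{proof}
Let $v=u-\min_{Q_2(z)}u$, so that $0\le v\le4K$ on $Q_2(z)$. Let $0\le\xi\le1$ be a standard cutoff, equal to $1$ on $Q_1(z)$ and to $0$ outside $Q_2(z)$. Take $k$ with $(k-\gamma)(1+\alpha)\ge k$. By Young's inequality,
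\[
\cA(\xi^kv)=\xi^k(m^\alpha+\hat L)+v\cA(\xi^k)-2\nu D(\xi^k)\cdot Du
\ge\xi^k(m^\alpha+c|Du|^\gamma)-C\xi^{k-\gamma}.
\]
By \eqref{dual}, $\iint m\cA(\xi^kv)\le C$, since the contribution of the terminal time is nonpositive. Also, $Cm\xi^{k-\gamma}\le\frac12\xi^km^{1+\alpha}+C'$. Hence $\iint\xi^k(m^{1+\alpha}+m|Du|^\gamma)\le C$. Finally, multiply the equation $H=v_t+\nu\Delta v+m^\alpha$ by $\xi^k$ and integrate by parts. This gives $\iint\xi^k|Du|^\gamma\le C$.
\end{proof}

For two densities $m,\bar m$, set $\cM=(m-\bar m)(m^\alpha-\bar m^\alpha)$. Then
\begin{equation}\label{Mlow}
\cM\ge c\max\{m,\bar m\}^{\alpha-1}|m-\bar m|^2\ge c'\big|m^{\frac{1+\alpha}2}-\bar m^{\frac{1+\alpha}2}\big|^2 .
\end{equation}

\begin{Lemma}[Local monotonicity]\label{mono}
Let $(u,m)$ and $(\bar u,\bar m)$ solve \eqref{sys} with the same $\nu$ and $\alpha$, and with Hamiltonians $H$ and $\bar H$. Put $v=u-\bar u$. Let $\phi$ be smooth and nondecreasing, and let $0\le\zeta\in C_c^\infty(\Rr^{d+1})$. Then, with $\phi,\phi',\phi''$ evaluated at $v$,
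\begin{align*}
\frac d{dt}\int\zeta\phi\,(m-\bar m)+\int\zeta\phi'\cM
\le{}&\int\phi\,\big[(m-\bar m)(\zeta_t+\nu\Delta\zeta)-(mb-\bar m\bar b)\cdot D\zeta\big]\\
&+\nu\int(m-\bar m)\big(2\phi'D\zeta\cdot Dv+\zeta\phi''|Dv|^2\big)+\int\zeta\phi'E,
\end{align*}
where $E=m|H-\bar H|(x,D\bar u)+\bar m|H-\bar H|(x,Du)$.
\end{Lemma}
\begin{proof}
Let $\bar\cA$ be the operator associated with $\bar b$. By \eqref{dual}, the time derivative equals $-\int(m\cA-\bar m\bar\cA)(\zeta\phi(v))$. We have
\[
\cA(\zeta\phi(v))=\zeta\phi'\cA v+\phi\,\cA\zeta-2\nu\phi'D\zeta\cdot Dv-\nu\zeta\phi''|Dv|^2,
\]
and likewise for $\bar\cA$. By convexity of $H$ and $\bar H$,
\[
\cA v\ge m^\alpha-\bar m^\alpha+(\bar H-H)(x,D\bar u),\qquad
\bar\cA v\le m^\alpha-\bar m^\alpha+(\bar H-H)(x,Du).
\]
So $m\cA v-\bar m\bar\cA v\ge\cM-E$, and the result follows.
\end{proof}

\subsection{Local regularity}

We measure the size of a solution by
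\[
W=(|Du|^\gamma+m^\alpha)^{1/\gamma'}.
\]

\begin{Lemma}\label{local}
Let $(u,m)$ solve \eqref{sys} with $\nu=1$, $[u]\le K$, and $W\le2$ on $Q_1(z)$. If $Q_1(z)$ reaches the initial (terminal) time, assume that $m$ (respectively $Du$) has $C^3$ norm at most $1$ on that time slice of $Q_1(z)$. Let $1<q<\infty$ and $Q=Q_{1/2}(z)$.
\begin{enumerate}
\item We have $\|u-u(z)\|_{W^{2,1}_q(Q)}+\|m\|_{W^{2,1}_q(Q)}+\|\div b\|_{L^\infty(Q)}\le C_q$.
\item If $(u,m)\in\cS$, then $\|m\|_{W^{2,1}_q(Q)}\le C_q\|m\|_{L^1(Q_1(z))}$ and $\|Du_t\|_{L^2(Q)}\le C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We shrink the cylinder slightly at each step. Since $u_t+\Delta u$ is bounded, $u-u(z)$ is bounded in $W^{2,1}_q$, and $Du$ in a H\"older space. Since $bm$ is bounded, $m$ and $m^\alpha$ are bounded in a H\"older space. Schauder estimates then bound $D^2u$ in a H\"older space, so $\div b$ is bounded. Thus
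\begin{equation}\label{nondiv}
m_t-\Delta m-b\cdot Dm-(\div b)m=0
\end{equation}
has bounded coefficients. The local $L^\infty$ and $W^{2,1}_q$ estimates give both bounds on $m$.

For the last assertion, let $s=\min\{\alpha,1/2\}$ and $0<\eta<1$. Test the second equation with $\xi^2(m+\eta)^{s-1}$, where $\xi$ is a cutoff. Since $m$ and $b$ are bounded,
\[
(1-s)\iint\xi^2(m+\eta)^{s-2}|Dm|^2\le C+C\iint\xi(m+\eta)^{s-1}|Dm| .
\]
By Young's inequality, the left-hand side is bounded. As $2\alpha\ge s$, letting $\eta\to0$ bounds $D(m^\alpha)$ in $L^2$. Now $-Du_t-\Delta Du=D(m^\alpha)-D^2u\,b$, and $Du=0$ at the terminal time. The $W^{2,1}_2$ estimate bounds $Du_t$.
\end{proof}

\subsection{Rescaling}

Let $(u,m)$ be a solution with viscosity $1$. Given $z_0=(x_0,t_0)$, $r>0$ and $N\ge1$, put $\nu=N^{1-\gamma}$, $\Lambda=N^\gamma r^{-\gamma'}$, and
\begin{equation}\label{scale}
\begin{gathered}
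\tilde u(x,t)=\frac{u(x_0+rx,t_0+\nu r^2t)-u(z_0)}{Nr^\beta},\qquad
\tilde m(x,t)=\frac{m(x_0+rx,t_0+\nu r^2t)}{\Lambda^{1/\alpha}},\\
\tilde H(x,p)=\Lambda^{-1}H(x_0+rx,\Lambda^{1/\gamma}p).
\end{gathered}
\end{equation}
Then $(\tilde u,\tilde m)$ solves \eqref{sys} with viscosity $\nu$ and Hamiltonian $\tilde H$. If $r\le1$, then $\tilde H\in\cH(\max\{r,\Lambda^{-1/\gamma}\})$. For $N=1$ and any $r$, the rescaling preserves $[u]$ and the class $\cS$, and it multiplies $W$ by $r$.

A \emph{blow-up sequence} is a sequence of solutions $(u_n,m_n)$ of \eqref{sys}, with parameters $\nu_n,H_n,\alpha_n,I_n$, that has the following properties:
\begin{itemize}
\item $H_n\in\cH(\ep_n)$ with $\ep_n\to0$, $\alpha_n\to\alpha>0$, $u_n(0)=0$ and $[u_n]\le K$;
\item for one of the intervals $I=\Rr$, $[0,\infty)$, $(-\infty,0]$, and for every $R$, we have $I_n\cap[-R,R]=I\cap[-R,R]$ when $n$ is large;
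\item $m_n(\cdot,0)\to0$ in $C^4_{loc}$ if $I=[0,\infty)$, and $u_n(\cdot,0)\to0$ in $C^4_{loc}$ if $I=(-\infty,0]$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, we may always assume that $u_n\to u$, $H_n\to H\in\cH(0)$ and $D_pH_n\to D_pH$ locally uniformly.

Blow-up sequences arise as follows. Rescale solutions of \eqref{mfg}, \eqref{itcl}, with $\alpha_n\to\alpha$, using $r_n\to0$, and suppose that $[\tilde u_n]\le K$. The lengths of the rescaled time intervals tend to infinity. Along a subsequence, either both endpoints tend to infinity in absolute value, or one of them converges. In the second case, we move $t_0$ to that endpoint, which is a bounded translation in the new variables. The rescaled data tend to zero because $\Lambda_n\to\infty$ and $\beta<1$.

The first part of Lemma \ref{local} gives the following compactness property.

\begin{Corollary}\label{compact}
Consider a blow-up sequence with $\nu_n=1$. Suppose that $W_n\le2$ on each bounded set for $n$ large. Along a subsequence, $u_n$, $Du_n$ and $m_n$ converge locally uniformly on $\Rr^d\times I$, and the limit solves \eqref{sys} with $W\le2$. If $I=[0,\infty)$, then $m(\cdot,0)=0$. Otherwise, $(u,m)\in\cS$.
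\end{Corollary}

\section{H\"older bounds for the Hamilton--Jacobi equation}\label{sec:holder}

If Theorem \ref{holder} failed, rescaling would produce a blow-up sequence with vanishing viscosity and a nonconstant limit. The next result excludes this.

\begin{Proposition}\label{inviscid}
Let $(u_n,m_n)$ be a blow-up sequence of smooth solutions with $\nu_n\to0$. Then the limit $u$ is constant.
\end{Proposition}

Since $m_n\ge0$, the limit is a viscosity supersolution of
\begin{equation}\label{hj}
-u_t+H(Du)=0 .
\end{equation}
The main task is to show that it is also a subsolution. Let $L(q)=\sup_p\{p\cdot q-H(p)\}$. This function is convex, and $c|q|^{\gamma'}\le L(q)\le C|q|^{\gamma'}$. We use two classical facts \cite{CL,BE}. First, a uniformly continuous subsolution of \eqref{hj} on a strip lies below a uniformly continuous supersolution, provided that it does so at the terminal time. Second, a uniformly continuous solution satisfies
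\begin{equation}\label{hopf}
u(x,t)=\min_y\Big\{u(y,s)+(s-t)L\Big(\frac{x-y}{s-t}\Big)\Big\},\qquad t<s .
\end{equation}
We prove the proposition in five steps. Steps 1--4 treat $I=\Rr$ and $I=[0,\infty)$. Step 5 treats $I=(-\infty,0]$.

\paragraph{Step 1: level sets.}
Fix $a>0$. For $z=(x,t)$ and $\bar z=(y,s)$ in $\Rr^d\times I$ with $\tau=s-t>0$, put $q=(x-y)/\tau$ and
\[
\Psi(z,\bar z)=u(z)-u(\bar z)-\tau L(q)-a\tau .
\]
We will show that $\Psi\le0$. Let $L_n$ be the convolution of $L$ with an even mollifier of radius $\sqrt{\nu_n}$. It is convex, and $L_n\ge L$. Set
\[
\omega_n=\tau L_n(q)+a\tau,\qquad\Psi_n=u_n(z)-u_n(\bar z)-\omega_n .
\]
Since $[u_n]\le K$ and $\beta<\gamma'$, Young's inequality gives
\[
\Psi,\ \Psi_n\le C\tau^{\beta/2}-a\tau-c|x-y|^{\gamma'}\tau^{1-\gamma'} .
\]
So these functions are bounded above. Moreover, where one of them exceeds a level $\ell>0$, the pair $(x-y,\tau)$ lies in a fixed compact subset of $\Rr^d\times(0,\infty)$. With $|\bar z|$ the Euclidean norm, it follows that
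\[
V(\ell,R):=\big|\{(z,\bar z):|\bar z|<R,\ \Psi>\ell\}\big|\le C_\ell R^{d+1}.
\]
We claim that, for $0<\ell<\ell'$ and $R\ge1$,
\begin{equation}\label{rec}
V(\ell',R)\le CR^{-\sigma}V(\ell,3R),\qquad\sigma=\frac1{2+\alpha}.
\end{equation}
From now on, $C$ may depend on $a,\ell,\ell'$, but not on $R$ or $n$. The symbol $o(1)$ refers to $n\to\infty$ with $R$ fixed.

Choose $\ell<\ell_1<\ell_2<\ell'$. Let $\phi$ be smooth, convex and nondecreasing, with $\phi=0$ on $(-\infty,\ell_2]$ and $\phi(\ell')=1$. Below, $\phi$ and its derivatives are evaluated at $\Psi_n$, so they are bounded. For large $n$ and $|\bar z|<2R$, they vanish outside
\[
U=\{(z,\bar z):|\bar z|<2R,\ \Psi>\ell_1\}.
\]
Divide $(\Rr^d\times I)^2$ into equal cubes. By the uniform continuity of $u$, we can choose their side, independently of $R$, so that every cube meeting $U$ lies in $\{|\bar z|<3R,\ \Psi>\ell\}$. Applying Lemma \ref{energy} on each such cube gives, for large $n$,
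\begin{equation}\label{eU}
\iint_U\big(e_n(z)+e_n(\bar z)\big)\,dz\,d\bar z\le CV(\ell,3R).
\end{equation}
In the next two steps we write $m=m_n(z)$ and $\bar m=m_n(\bar z)$, and we drop the index of $\alpha_n$.

\paragraph{Step 2: estimates for fixed $\bar z$.}
Here all derivatives act on $z$, and the errors are uniform on $U$. Put $\pi=DL_n(q)=D_x\omega_n$. If $q_n\to q$, every limit point of $DL_n(q_n)$ is a subgradient of $L$ at $q$. Therefore
\[
\partial_t\omega_n=q\cdot\pi-L_n(q)-a=H_n(x,\pi)-a+o(1).
\]
Also, $|\nu_n\Delta\omega_n|\le C\sqrt{\nu_n}$. Hence, by convexity,
\begin{align*}
\cA\Psi_n&=m^\alpha-a+\big[H_n(x,\pi)-H_n(x,Du_n)-b_n\cdot(\pi-Du_n)\big]+o(1)\\
&\ge m^\alpha-a+o(1).
\end{align*}
Use \eqref{dual} with $\varphi=\phi(\Psi_n)$. The contribution of the initial time, if there is one, is $o(1)$. So is the term $\nu_n\int m\phi''|D\Psi_n|^2$, by Lemma \ref{energy}. With $P(m)=m(m^\alpha-a)$, we obtain
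\begin{equation}\label{upper}
\int\phi'P(m)\,dz\le o(1).
\end{equation}

Next, consider the vector field $Y=-\partial_t+q\cdot D_x$. It satisfies $Y\tau=1$ and $Yq=0$, so $Y\omega_n=L_n(q)+a$. Since the $H_n$ are uniformly coercive, $q\cdot p-H_n(x,p)\le L(q)+o(1)$ uniformly in $p$. The first equation in \eqref{sys} therefore gives
\[
Y\Psi_n\le\nu_n\Delta\Psi_n+m^\alpha-a+o(1).
\]
Multiply by $\tau^{-d-1}\phi'$ and integrate by parts in $z$. The space-time divergence of $\tau^{-d-1}Y$ is $-\tau^{-d-2}$. The boundary term on the left is nonnegative, and the viscous term on the right is nonpositive. Since $(m^\alpha-a)_+\le a^{-1/\alpha}P(m)_+$, we get
\begin{equation}\label{lower}
\int\phi\,dz\le C\int\phi'P(m)_+\,dz+o(1).
\end{equation}

The number $P(\bar m)$ does not depend on $z$. If $P(\bar m)\le0$, then $P(m)_+\le|P(m)-P(\bar m)|$. If $P(\bar m)>0$, then $P(m)_-\le|P(m)-P(\bar m)|$, and \eqref{upper} says that $\int\phi'P(m)_+\le\int\phi'P(m)_-+o(1)$. In both cases, \eqref{lower} yields
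\begin{equation}\label{osc}
\int\phi\,dz\le C\int\phi'\,|P(m)-P(\bar m)|\,dz+o(1).
\end{equation}

\paragraph{Step 3: monotonicity.}
Let $\zeta(\bar z)$ be a cutoff, equal to $1$ for $|\bar z|\le R$, supported in $\{|\bar z|<2R\}$, with first derivatives bounded by $C/R$. Fix $h=x-y$ and $\tau$, so that $\omega_n$ is a constant. Apply Lemma \ref{mono} to the solutions $(u_n,m_n)(y+h,s-\tau)$ and $(u_n,m_n)(y,s)$, with the function $\phi(\cdot-\omega_n)$. Integrate in $s$, and then in $(h,\tau)$.

If $I=[0,\infty)$, the right-hand side acquires the boundary term $\int\zeta\phi\,(m-\bar m)$ at $t=0$. It is at most $o(1)$, because $m_n(\cdot,0)\to0$ and $\bar m\ge0$. The integrands that contain $\nu_n$ or $E$ are bounded by
\[
o(1)\,(m+\bar m)\big(1+|Du_n(z)|+|Du_n(\bar z)|\big)^\gamma\le o(1)\,e_n(z)\,e_n(\bar z).
\]
We integrate over both $z$ and $\bar z$, so Lemma \ref{energy} shows that these terms contribute $o(1)$. The remaining integrands are at most $CR^{-1}(e_n(z)+e_n(\bar z))$ and vanish outside $U$. By \eqref{eU},
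\begin{equation}\label{small}
\iint_{|\bar z|<R}\phi'\cM\,dz\,d\bar z\le\frac CRV(\ell,3R)+o(1).
\end{equation}

Let $S=1+m+\bar m$. By \eqref{Mlow}, $|m-\bar m|^{2+\alpha}\le CS\cM$. Since $\alpha+\sigma=(1+\alpha)(1-\sigma)$,
\[
|P(m)-P(\bar m)|\le CS^\alpha|m-\bar m|\le C\cM^\sigma\big(S^{1+\alpha}\big)^{1-\sigma}.
\]
Integrate \eqref{osc} over $|\bar z|<R$, and use H\"older's inequality with \eqref{eU} and \eqref{small}. Letting $n\to\infty$ proves \eqref{rec}.

\paragraph{Step 4: conclusion when $\sup I=\infty$.}
Apply \eqref{rec} $k$ times, with levels between $\ell$ and $2\ell$. This gives $V(2\ell,R)\le C_{k,\ell}R^{d+1-k\sigma}$. For $k$ large the right-hand side tends to $0$ as $R\to\infty$, while $V$ is nondecreasing in $R$. So $V(2\ell,R)=0$ for all $R$. Since $\ell$ and $a$ are arbitrary,
\[
u(x,t)\le u(y,s)+\tau L(q)\qquad\text{whenever }t<s .
\]
Thus $u$ is a viscosity subsolution of \eqref{hj}. It is therefore a solution, and \eqref{hopf} holds. At a minimizer $y$ we have $\tau L(q)\le K\dist(z,\bar z)^\beta$, which forces $|q|\le C\tau^{-1/2}$. For every $h\in\Rr^d$,
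\[
u(x+h,t)-u(x,t)\le\tau\big[L(q+h/\tau)-L(q)\big]\le C|h|\big(|q|+|h|/\tau\big)^{\gamma'-1}.
\]
Letting $s\to\infty$, we see that $u$ does not depend on $x$. By \eqref{hopf}, it is constant.

\paragraph{Step 5: the case $I=(-\infty,0]$.}
Now $u(\cdot,0)=0$, so $u\ge0$ by comparison. To prove the opposite inequality, fix $a>0$ and redefine
\[
\Psi=u+at,\qquad\Psi_n=u_n+at,\qquad V(\ell,R)=\big|\{z:|x|<R,\ \Psi>\ell\}\big|.
\]
Since $\Psi\le K|t|^{\beta/2}-a|t|$, there is $t_*>0$ such that $\Psi\le0$ for $t\le-t_*$. All integrals below are over $-t_*\le t\le0$. We have $V(\ell,R)\le CR^d$. Choose $\phi$ as in Step 1. The same covering argument gives $\int_Ue_n\le CV(\ell,3R)$ for $U=\{|x|<2R,\ \Psi>\ell_1\}$.

Let $\zeta(x)$ be a cutoff between $B_R$ and $B_{2R}$. We have $\cA\Psi_n=m^\alpha+\hat L_n-a\ge m^\alpha-a+o(1)$. So \eqref{dual}, with $\varphi=\zeta\phi(\Psi_n)$, gives
\begin{equation}\label{t1}
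\int\zeta\phi'\,m\,(m^\alpha-a)\,dz\le\frac CRV(\ell,3R)+o(1).
\end{equation}
We also have $-\partial_t\Psi_n-\nu_n\Delta\Psi_n\le m^\alpha-a+o(1)$. Multiply this by $\vartheta\zeta\phi'$, where $\vartheta(t)=a^{1/\alpha}+R^{-1/2}(t+t_*)$, and integrate by parts:
\begin{equation}\label{t2}
R^{-1/2}\int\zeta\phi\,dz\le\int\zeta\phi'\,\vartheta\,(m^\alpha-a)\,dz+o(1).
\end{equation}
The product $(\vartheta-m)(m^\alpha-a)$ is positive only when $a^{1/\alpha}<m<\vartheta$, and there it is at most $C/R$. Combining \eqref{t1} and \eqref{t2}, we obtain \eqref{rec} with $\sigma=1/2$. The iteration of Step 4 gives $\Psi\le0$, and letting $a\to0$ gives $u\le0$. This completes the proof of Proposition \ref{inviscid}.\qed

\begin{proof}[Proof of Theorem \ref{holder}]
For a smooth solution, let $N$ be the least number in $[1,\infty)$ such that
\begin{equation}\label{Ndef}
|u(z)-u(\bar z)|\le N\max\big\{|x-y|,(N^{\gamma-1}|t-s|)^{1/2}\big\}^\beta\qquad\text{for all }z,\bar z .
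\end{equation}
It suffices to bound $N$. Suppose that $N_n\to\infty$ along a sequence of solutions with $\alpha_n\to\alpha\in J$. Then \eqref{Ndef} fails for $N_n/2$, at some pair $z_n,\bar z_n$. Let $r_n$ be the maximum in \eqref{Ndef} for this pair and for $N=N_n$. Since $\beta(\gamma-1)=\gamma-2$,
\begin{equation}\label{pair}
|u_n(z_n)-u_n(\bar z_n)|\ge2^{-\gamma/2}N_nr_n^\beta .
\end{equation}
By Lemma \ref{L1} and \eqref{Ndef}, $\|u_n\|_\infty\le C\rho^{-d}+N_n\rho^\beta$ for every $0<\rho<1/2$. Hence $\|u_n\|_\infty/N_n\to0$, and \eqref{pair} gives $r_n\to0$.

Rescale by \eqref{scale} around $z_n$, with parameters $r_n$ and $N_n$. By \eqref{Ndef}, $[\tilde u_n]\le1$. We obtain a blow-up sequence with $\nu_n=N_n^{1-\gamma}\to0$. By \eqref{pair}, the oscillation of $\tilde u_n$ on a fixed bounded set is at least $2^{-\gamma/2}$. This contradicts Proposition \ref{inviscid}.
\end{proof}

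\section{A Liouville theorem for the coupled system}\label{sec:liou}

In this section $\nu=1$, and $K$ and $\alpha$ are fixed. For $(u,m)\in\cS$, set
\[
w=m^{\frac{1+\alpha}2},\qquad\nabla_1=D,\qquad\nabla_2=\partial_t,\qquad
\cD_j(Q)=\int_Q|\nabla_jw|^2\,dz .
\]
Lemma \ref{cacc} below shows that $\nabla_jw\in L^2_{loc}$. Rescaling by $r$, with $N=1$, multiplies $\cD_j$ by $r^{-n_j}$, where
\[
n_j=d+2-\theta-2j .
\]
Condition \eqref{cond} says that $n_2\le0$. After a translation, we assume that $0\in I$. Lemma \ref{energy} and scaling give
\begin{equation}\label{morrey}
\int_{Q_R}w^2\le CR^{d+2-\theta}\qquad\text{for all }R>0 .
\end{equation}
By H\"older's inequality, the scale-invariant mass $M(R)=R^{\kappa-d-2}\int_{Q_R}m$ satisfies
\begin{equation}\label{mass}
M(R)^{1+\alpha}\le CR^{\theta-d-2}\int_{Q_R}w^2\le C .
\end{equation}
For $j=1,2$, consider the statement
\[
(\mathrm L_j)\qquad\text{every }(u,m)\in\cS\text{ with }\nabla_jm\equiv0\text{ has }W\equiv0 .
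\]
We prove $(\mathrm L_1)$ directly. We then use it to prove $(\mathrm L_2)$, and use $(\mathrm L_2)$ to prove Theorem \ref{liou}.

\subsection{Spatially constant densities}

The next lemma is an elementary relative of the Liouville theorem in \cite{Cir}.

\begin{Lemma}\label{pure}
Let $H\in\cH(0)$, and let $(u,0)$ solve \eqref{sys} with $Du$ bounded and $[u]\le K$. Suppose that $\sup I=\infty$, or that $u$ is constant at the terminal time. Then $u$ is constant.
\end{Lemma}
\begin{proof}
In the second case, $u$ is bounded on strips, and $H(Du)$ is the scalar product of $Du$ with a bounded vector field. The maximum principle gives the result.

In the first case, let $\xi$ be a unit vector and suppose that $s=\sup u_\xi>0$. The function $s-u_\xi$ is nonnegative and satisfies $\cA(s-u_\xi)=0$. Choose $(x_k,t_k)$ with $u_\xi(x_k,t_k)\to s$. By the Harnack inequality, $u_\xi(x_k+\cdot,t_k+1)\to s$ locally uniformly. Integrating along a segment in the direction $\xi$ gives $sR\le KR^\beta$ for all $R$, which is impossible. Hence $Du=0$, and then $u_t=0$.
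\end{proof}

\begin{Corollary}\label{cL1}
Statement $(\mathrm L_1)$ holds.
\end{Corollary}
\begin{proof}
If $m=m(t)$, then $m_t=m\div b$. Since $b$ is bounded, averaging over large balls gives $m_t=0$. By \eqref{morrey}, $m=0$. Now apply Lemma \ref{pure}.
\end{proof}

\subsection{Estimates by translation}

We call a cylinder $Q_r(z)$ \emph{regular} if $rW\le1$ on it. Let $F_j$ be the measure
\[
\Big(|\nabla_ju|\big(|\nabla_jm|+|\nabla_j(mb)|\big)+|\nabla_jm|\,|D\nabla_ju|\Big)\,dz .
\]
If $j=2$ and $I=(-\infty,t_1]$, we add to $F_2$ the measure $m^\alpha|Dm|\,dx$ on $\{t=t_1\}$.

\begin{Lemma}\label{cacc}
Let $(u,m)\in\cS$ and $j\in\{1,2\}$. If $r\le1$ and $Q_r(z)$ is regular, then
\begin{equation}\label{flux}
F_j(Q_{r/2}(z))\le Cr^{1-\gamma'-2j}\int_{Q_r(z)}m\le Cr^{n_j+1}.
\end{equation}
Moreover, $\nabla_jw\in L^2_{loc}$, and for every $z$,
\begin{equation}\label{cac}
\cD_j(Q_1(z))\le CF_j(Q_2(z)).
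\end{equation}
\end{Lemma}
\begin{proof}
For $r=1$, the first inequality in \eqref{flux} follows from Lemma \ref{local} with $q>d+2$, since $|\nabla_jb|\le C|D\nabla_ju|$. For $r<1$, we rescale. The term $|\nabla_ju||\nabla_jm|$ acquires the factor $r^{\beta-2j}$. Each of the other terms acquires the larger factor $r^{\beta-1-2j}=r^{1-\gamma'-2j}$. The second inequality holds because $m\le r^{-\kappa}$ on $Q_r(z)$.

Since $W$ is bounded, all cylinders of small radius are regular. In particular, the derivatives that appear in $F_j$ are in $L^2_{loc}$. Apply Lemma \ref{mono} with $\phi(v)=v$ and a cutoff $\zeta$ between $Q_1(z)$ and $Q_2(z)$. Take $(\bar u,\bar m)=(u,m)(x-he_i,t)$ if $j=1$, where $e_i$ is a coordinate vector, and $(\bar u,\bar m)=(u,m)(x,t-h)$ if $j=2$. Then $E=0$. Integrate in time, divide by $h^2$, and let $h\downarrow0$. The limit of the right-hand side is at most $CF_j(Q_2(z))$. By \eqref{Mlow}, this proves \eqref{cac} when $I=\Rr$.

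When $I=(-\infty,t_1]$, the left-hand side also contains
\[
\Gamma_h=h^{-2}\int\zeta\,v\,(m-\bar m)\,dx\Big|_{t=t_1}.
\]
For $j=1$ this term vanishes, because $u(\cdot,t_1)$ is constant. Let $j=2$. If $m(\cdot,t_1)$ vanishes somewhere, the strong maximum principle for \eqref{nondiv} gives $m\equiv0$, and there is nothing to prove. Otherwise, $D(m^\alpha)-D^2u\,b$ is H\"older continuous near each point of $\{t=t_1\}$. By Schauder estimates, $Du_t$ is then continuous up to $t=t_1$. At that time, $u_t=-m^\alpha$ and $b=0$. Since
\[
(m-\bar m)(\cdot,t_1)=\div\int_{t_1-h}^{t_1}(Dm+mb)\,dt,
\]
an integration by parts gives
\[
\lim_{h\downarrow0}\Gamma_h=\int D(\zeta m^\alpha)\cdot Dm\,dx\ge-\int|D\zeta|\,m^\alpha|Dm|\,dx\ge-CF_2(Q_2(z)).\qedhere
\]
\end{proof}

The bound \eqref{flux} has one more power of $r$ than the scaling of $\cD_j$. The next lemma uses this to absorb the flux carried by small scales.

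\begin{Lemma}\label{growth}
Let $(u,m)\in\cS$ and $j\in\{1,2\}$. Suppose that, for some $B\ge1$,
\begin{equation}\label{nd}
\cD_j(Q_{Br}(z))\ge B^{-1}r^{n_j}\qquad\text{whenever }Q_r(z)\text{ is not regular.}
\end{equation}
Then
\[
\limsup_{R\to\infty}R^{-n_j}\cD_j(Q_R)\le C\limsup_{R\to\infty}M(R)<\infty .
\]
\end{Lemma}
\begin{proof}
Let $0<\eta\le1/B$ and $r_k=2^{-k}\eta$. Let $G_k$ be the set of $z\in Q_2$ for which $k\ge0$ is the least index such that $Q_{r_k}(z)$ is regular. These sets cover $Q_2$. Choose a maximal $r_k/2$-separated set $\{z_i\}$ in $G_k$. The cylinders $Q_{r_k/2}(z_i)$ cover $G_k$. The overlap of the cylinders $Q_{2Br_k}(z_i)$ is bounded in terms of $d$ and $B$.

For $k=0$, \eqref{flux} gives $\sum_iF_j(Q_{r_0/2}(z_i))\le C_\eta\int_{Q_3}m$. For $k\ge1$, the cylinder $Q_{2r_k}(z_i)$ is not regular. By \eqref{flux} and \eqref{nd},
\[
\sum_iF_j(Q_{r_k/2}(z_i))\le Cr_k\sum_i\cD_j(Q_{2Br_k}(z_i))\le Cr_k\cD_j(Q_3).
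\]
Summing over $k$ and using \eqref{cac}, we get
\[
\cD_j(Q_1)\le C\eta\,\cD_j(Q_3)+C_\eta\int_{Q_3}m,
\]
with $C$ independent of $\eta$. Both $\cS$ and \eqref{nd} are invariant under rescaling. Hence $Z(R)=R^{-n_j}\cD_j(Q_R)$ satisfies
\[
Z(R)\le C\eta Z(3R)+C_\eta M(3R)\qquad\text{for all }R>0 .
\]
Since $W$ is bounded, Lemma \ref{cacc} bounds $\cD_j(Q_1(z))$ uniformly in $z$. So $Z(R)=O(R^{\theta+4})$ as $R\to\infty$. Fix $\eta$ with $C\eta\le3^{-\theta-5}$ and iterate. The remainder $(C\eta)^kZ(3^kR)$ tends to zero, and we obtain $Z(R)\le C\sup_{R'\ge R}M(R')$. By \eqref{mass}, this supremum is finite.
\end{proof}

The lower bound \eqref{nd} will come from the following compactness argument.

\begin{Lemma}\label{conc}
Suppose that $(\mathrm L_j)$ holds. There is $A\ge1$ with the following property. If $(u,m)\in\cS$ and $Q_r(z)$ is not regular, then there are $0<\rho\le r$ and $z_1$ such that
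\[
Q_{A\rho}(z_1)\subset Q_{4Ar}(z),\qquad\cD_j(Q_{A\rho}(z_1))\ge A^{-1}\rho^{n_j}.
\]
\end{Lemma}
\begin{proof}
We first claim that, for some $A$, every element of $\cS$ with $W(0)=1$ and $W\le2$ on $Q_A$ has $\cD_j(Q_A)\ge1/A$. If not, take a counterexample for each $A=n$. After passing to a subsequence, and making bounded time translations if the terminal times stay bounded, Corollary \ref{compact} applies. The limit lies in $\cS$, and it has $W\not\equiv0$ and $\nabla_jw=0$. This contradicts $(\mathrm L_j)$.

We now use the selection argument of \cite{PQS}. Start from a point $z'\in Q_r(z)$ with $W(z')>1/r$. If $W>2W(z')$ at some point of $Q_{A/W(z')}(z')$, move to that point, and repeat. Since $W$ is bounded, the process stops at some $z_1$. The total distance travelled is at most $2Ar$. With $\rho=1/W(z_1)\le r$, we have $\rho W\le2$ on $Q_{A\rho}(z_1)$. Rescale by $\rho$ around $z_1$ and apply the claim.
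\end{proof}

\subsection{Stationary densities and the general case}

\begin{Proposition}\label{pL2}
If \eqref{cond} holds, then so does $(\mathrm L_2)$.
\end{Proposition}
\begin{proof}
Let $(u,m)\in\cS$ with $m=m(x)$. Suppose that $Q_r(x,t)$ is not regular. Corollary \ref{cL1} allows us to use Lemma \ref{conc} with $j=1$. Since $w$ does not depend on time and $n_1-2=n_2\le0$,
\[
\int_{B_{4Ar}(x)}|Dw|^2\ge c\rho^{n_2}\ge cr^{n_2}.
\]
Integrating in time gives \eqref{nd} for $j=1$ and some $B$. By Lemma \ref{growth},
\begin{equation}\label{stat}
\limsup_{R\to\infty}R^{-n_2}\int_{B_R}|Dw|^2\le C\limsup_{R\to\infty}M(R)<\infty .
\end{equation}
If $n_2<0$, it follows that $Dw=0$.

If $n_2=0$, then $d\ge4$ and $Dw\in L^2(\Rr^d)$. By Sobolev's inequality, $w-c\in L^{2^*}(\Rr^d)$ for some constant $c$, where $2^*=2d/(d-2)$. By \eqref{morrey}, $c=0$. For every $R_0$, H\"older's inequality gives
\[
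\limsup_{R\to\infty}R^{-2}\int_{B_R}w^2\le C\|w\|^2_{L^{2^*}(|x|>R_0)} .
\]
So the left-hand side is zero. Since $\theta=d-2$, \eqref{mass} gives $M(R)\to0$, and \eqref{stat} again gives $Dw=0$. In both cases, $W\equiv0$ by Corollary \ref{cL1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
Let $(u,m)\in\cS$. By Proposition \ref{pL2}, Lemma \ref{conc} applies with $j=2$. Since $n_2\le0$, it gives \eqref{nd} with $B=4A$. By Lemma \ref{growth},
\begin{equation}\label{time}
\limsup_{R\to\infty}R^{-n_2}\int_{Q_R}w_t^2\le C\limsup_{R\to\infty}M(R)<\infty .
\end{equation}
If $n_2<0$, then $w_t=0$.

If $n_2=0$, then $w_t\in L^2(\Rr^d\times I)$. When $\varrho=\dist(z,0)$ is large, we therefore have $\cD_2(Q_{\varrho/2}(z))<1/B$. By \eqref{nd}, the cylinder $Q_{\varrho/(2B)}(z)$ is regular, and so $w(z)^2\le C\varrho^{-\theta}$. For $k\ge1$ and $(x,t)\in Q_R$,
\[
w(x,t)^2\le2w(x,-k^2R^2)^2+4k^2R^2\int_Iw_t(x,s)^2\,ds .
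\]
Use this for $|x|>R_0$, and use the boundedness of $w$ for $|x|\le R_0$. Since $d+2-\theta=4$,
\[
\limsup_{R\to\infty}R^{-4}\int_{Q_R}w^2\le Ck^{-\theta}+Ck^2\int_I\int_{|x|>R_0}w_t^2 .
\]
Let $R_0\to\infty$, and then $k\to\infty$. By \eqref{mass}, $M(R)\to0$, and \eqref{time} gives $w_t=0$.

In both cases, Proposition \ref{pL2} shows that $m=0$ and $Du=0$. The first equation then gives $u_t=0$.
\end{proof}

\section{Lipschitz regularity}\label{sec:lip}

It remains to combine the H\"older estimate with the Liouville theorem.

\begin{proof}[Proof of Theorem \ref{lip}]
Suppose that the theorem fails. Then there are smooth solutions $(u_n,m_n)$ of \eqref{mfg}, \eqref{itcl}, with $\alpha_n\to\alpha_0$, and points $z_n$ such that
\[
r_n^{-1}:=W_n(z_n)=\max_{\Tt^d\times[0,T]}W_n\to\infty .
\]
By Theorem \ref{holder}, $[u_n]\le K$. Rescale by \eqref{scale} around $z_n$, with $r=r_n$ and $N=1$. We obtain a blow-up sequence with $\nu_n=1$. The rescaled functions $W_n$ are at most $1$, and they equal $1$ at points of a fixed bounded set. By Corollary \ref{compact}, a subsequence converges to a solution $(u,m)$ with exponent $\alpha_0$ and $\max W=1$.

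If $I=\Rr$ or $I=(-\infty,0]$, then $(u,m)\in\cS$, and Theorem \ref{liou} gives $W\equiv0$. If $I=[0,\infty)$, then $m$ is a bounded solution of \eqref{nondiv} with zero initial data. The coefficients are bounded by Lemma \ref{local}, so $m\equiv0$. Lemma \ref{pure} then gives $W\equiv0$. In every case we have a contradiction.
\end{proof}

\end{document}
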